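# A critical interaction on the saturation line of the triangular Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geometric frustration is expected to move the Mott transition of the half-filled triangular Hubbard model to a nonzero interaction. The evidence for this is numerical, and rigorous results establish only a charge gap at strong coupling. Here we prove that a critical interaction exists in the spin-imbalanced model, on the line where the magnetization saturates. At strong coupling we obtain the saturation field exactly in the thermodynamic limit: it equals the one-magnon threshold, an analytic function of $U$. For $U\le 3t$ it is strictly larger, because two magnons lower their energy by splitting into a spin polaron and a doublon. The saturation field therefore has a singular point at some $U_*$ with $3t<U_*<\infty$. At strong coupling we also obtain site-resolved doublon–hole and spin correlations just below saturation, exactly to first order in the minority density.

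## I. Introduction

On the square lattice, nesting makes arbitrarily weak repulsion important at half filling. The triangular lattice has no nesting there, and its insulating state is expected to require a finite interaction. Garwood *et al.* [1] estimated $U_c/t=7.0(2)$ by extrapolating the activated compressibility from a numerical linked-cluster expansion. They also computed site-resolved correlations of the spin-imbalanced system. Calculations on cylinders place the transition near $8t$ [2,3], and quantum gas microscopes now resolve spin and charge on this lattice [4].

We use the Hamiltonian of Ref. [1],

$$
\mathcal H=-t\sum_{\langle xy\rangle,\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+\text{h.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}-\sum_x\big[\mu(n_{x\uparrow}+n_{x\downarrow})+h(n_{x\uparrow}-n_{x\downarrow})\big],
\tag{1}
$$

at zero temperature, with $U>0$ and $t=1$.

Grover [5] recently proved a charge gap for $U+2|h|>12(1+\sqrt2)\approx29$. That bound does not show that anything singular happens at a nonzero $U$. Near full polarization, the problem of one flipped spin is solvable [6,7]. On the triangular lattice it shows only a crossover in $U$, which Ref. [7] related to the Mott transition through an approximate treatment of finite densities. In the Heisenberg limit the saturation field is $9t^2/U$, and at large $U$ a doped hole binds a flipped spin into a spin polaron [8,9].

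We study the saturation field $h_s(U)$ of the full many-body problem at half filling. Let $h_1(U)$ be the field at which a single flipped spin costs no energy. It is analytic for all $U>0$ and is given by Eq. (5) below.

**Theorem.**

(a) There is a finite $U_0$ such that $h_s(U)=h_1(U)$ for all $U\ge U_0$.

(b) $h_s(U)>h_1(U)$ for $0<U\le3$.

(c) The interaction $U_*=\sup\{U:h_s(U)>h_1(U)\}$ satisfies $3<U_*\le U_0$, and $h_s$ is not analytic at $U_*$.

To our knowledge this is the first proof of a singularity at finite, nonzero $U$ for the half-filled triangular model in the thermodynamic limit. The point $U_*$ lies on the saturation line and is a different quantity from the zero-field $U_c$, which we do not determine.

Part (a) is the main step. It holds for any number of flipped spins and to all orders in $t/U$. Its proof extends the familiar triangle decomposition of the Heisenberg model. It also uses Dyson's idea [10] that kinetic energy extends the effect of a short-range repulsion to larger distances. Part (b) rests on the two hole minima that produce the spin polaron [8,9]. It is a lattice counterpart of a numerical finding in two dimensions: two mutually noninteracting particles bind to a third with more than twice the two-body energy [11].

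## II. Doublon–Hole Description of the Polarized State

### A. Saturation field

Let $E_\Lambda(n)$ be the lowest energy at $\mu=h=0$ of a finite open cluster $\Lambda$ with $n$ down and $|\Lambda|-n$ up atoms. Since $E_\Lambda(0)=0$, the saturation field is

$$
h_s=\sup_{\Lambda,\;n\ge1}\frac{-E_\Lambda(n)}{2n}.
\tag{2}
$$

For $h>h_s$ every half-filled cluster is fully polarized. For $h<h_s$ some cluster is not, and tiling the lattice with copies of it lowers the energy extensively. Thus $h_s$ is the thermodynamic saturation field. It is finite because $E_\Lambda(n)\ge-9n$. It is convex in $U$, and hence continuous, because each $E_\Lambda(n)$ is concave. Restricting Eq. (2) to $n=1$ defines $h_1\le h_s$.

Take the polarized half-filled state as the vacuum and set

$$
a_x=c_{x\downarrow},\qquad b_x=c^\dagger_{x\uparrow},\qquad S_x=b_xa_x .
$$

A site with only an $a$ particle is a doublon, and one with only a $b$ particle is a hole. A site with both is a flipped spin. With $A$ the adjacency matrix, the energy relative to the vacuum is

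$$
H=a^\dagger(\alpha-A)a+b^\dagger(\beta+A)b-U\sum_xS_x^\dagger S_x ,
\tag{3}
$$

where $\alpha=U+h-\mu$ and $\beta=h+\mu$. We write $z=\alpha+\beta=U+2h$.

We work on the infinite lattice. States of a cluster are those in which all $a$ and $b$ particles lie in $\Lambda$. Hence $h\ge h_s$ exactly when $H\ge0$ on all finitely supported states with $N_a=N_b$.

### B. One flipped spin

Let $k_1,k_2,k_3$ be the components of $k$ along three nearest-neighbor unit vectors that sum to zero. Then $A(k)=2\sum_j\cos k_j$ ranges from $6$ at $k=0$ to $-3$ at $\pm K$, where $K_j\equiv2\pi/3$. Integrals over the Brillouin zone are normalized to one.

For $z>9$, one $a$–$b$ pair of total momentum $Q$ can have negative energy exactly when $UG(Q,z)>1$, where

$$
G(Q,z)=\int\frac{dk}{z-A(k)+A(k+Q)} .
\tag{4}
$$

Appendix A shows that $G$ is largest at $Q=\pm K$ for every $z>9$. The function $G(K,z)$ is analytic and decreases strictly from $\infty$ to $0$ on $z>9$. Therefore

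$$
h_1=\tfrac12(z_1-U),\qquad U\,G(K,z_1)=1,
\tag{5}
$$

and $h_1$ is analytic in $U>0$. At large $U$, $z_1=U+18/U+O(U^{-3})$.

### C. Completing the square

We now build operators that annihilate the exact bound pair. Let $P_y$ be the one-particle projector on site $y$. Define the real matrix $F^y$ by

$$
(\alpha-A)F^y+F^y(\beta+A)=UP_y .
$$

For $z>12$ it has the expansion

$$
F^y=\frac Uz\Big(P_y+\frac{[A,P_y]}{z}+\frac{[A,[A,P_y]]}{z^2}+\cdots\Big).
\tag{6}
$$

Set

$$
\gamma_w=a_w-\sum_{y,u}F^y_{wu}\,b_u^\dagger S_y,\qquad
\gamma'_u=b_u+\sum_{y,w}F^y_{wu}\,a_w^\dagger S_y ,
\tag{7}
$$

and expand $\Gamma=\gamma^\dagger(\alpha-A)\gamma+\gamma'^\dagger(\beta+A)\gamma'$.

By the equation for $F^y$, the terms linear in $F$ add up to $-2U\sum_yS_y^\dagger S_y$. In the terms quadratic in $F$ we use $b_vb_u^\dagger=\delta_{uv}-b_u^\dagger b_v$, and the same relation for $a$. The two contractions add up to $U\sum_{x,y}F^x_{yy}S_x^\dagger S_y$, and the Fourier transform of $F^x_{yy}$ is $UG(Q,z)$. This gives the identity

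$$
H=\Gamma+\Omega+X_a+X_b ,
\tag{8}
$$

with

$$
\Omega=\int dQ\,\big[U-U^2G(Q,z)\big]S_Q^\dagger S_Q ,
$$

$$
X_b=\sum_{x,y,u,v}M^{xy}_{vu}\,S_x^\dagger b_u^\dagger b_vS_y,\qquad M^{xy}=(F^x)^{T}(\alpha-A)F^y .
\tag{9}
$$

The term $X_a$ follows from $X_b$ by $b\to a$, $A\to-A$ and $\alpha\to\beta$. Since $b_xS_x=0$, only entries with $u\ne x$ and $v\neq y$ contribute.

At $z=z_1$, with $\alpha,\beta>6$, both $\Gamma$ and $\Omega$ are nonnegative. The remaining terms $X_a$ and $X_b$ act only when at least three particles are present.

## III. Saturation Field of the Triangular-Lattice Hubbard Model

### A. Strong interactions

Set $z=z_1$ and take $U$ large, so that $U/z=1+O(z^{-2})$. Let $\alpha,\beta>6$, and let $\psi$ be normalized and finitely supported. Constants $C$ do not depend on $U$, $\mu$ or $\psi$.

The projector $m_x=S_x^\dagger S_x$ detects a flipped spin. The projector $q_x=(n^a_x-n^b_x)^2$ detects a doublon or a hole. For $r\ne0$ define

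$$
\Pi(r)^2=\sum_y\langle m_ym_{y+r}\rangle,\qquad V(r)^2=\sum_y\langle m_yq_{y+r}\rangle .
$$

We also need

$$
\mathcal D=\sum_x\big(\|\gamma_x\psi\|^2+\|\gamma'_x\psi\|^2\big),\qquad
\mathcal T=\sum_{\triangle}\Big\|\sum_{x\in\triangle}S_x\psi\Big\|^2,\qquad
\Theta^2=\mathcal T+\sum_{|r|=1}\Pi(r)^2 .
$$

The sum in $\mathcal T$ runs over the triangles of one orientation. For either orientation,

$$
\mathcal T=\int dQ\,\lambda(Q)\|S_Q\psi\|^2,\qquad\lambda(Q)=3+A(Q).
$$

Finally, put

$$
\Pi_*=\sup_r32^{-|r|}\Pi(r),\qquad V_*=\sup_r32^{-|r|}V(r),\qquad W_*=\Pi_*+V_* .
$$

Because $n_v^b\le m_v+q_v$,

$$
\Big(\sum_y\|b_{y+r}S_y\psi\|^2\Big)^{1/2}\le32^{|r|}W_* ,
\tag{10}
$$

and likewise for $a$.

*Step 1: the magnon dispersion.* Expand $G(Q,z)=\sum_nG_n(Q)z^{-n-1}$, where $G_n=\int dk\,[A(k)-A(k+Q)]^n$. The odd terms vanish under $k\to-k-Q$, and $G_2=18-2\lambda(Q)$.

Each $G_n$ is even in $Q$ and has second derivatives bounded by $Cn^29^n$. Threefold symmetry makes it stationary at $\pm K$. The function $\lambda$ vanishes only at $\pm K$, and does so quadratically. Hence $|G_n(Q)-G_n(K)|\le Cn^29^n\lambda(Q)$.

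It follows that

$$
U-U^2G(Q,z)=U^2[G(K,z)-G(Q,z)]=\lambda(Q)\big[2/z+O(z^{-3})\big].
$$

For large $z$ this gives

$$
\langle\Omega\rangle\ge\mathcal T/z .
\tag{11}
$$

*Step 2: distant flipped spins.* For $|r|\ge\sqrt3$, choose a triangle $\{r,r',r''\}$ whose two edges at $r$ lie within $60^\circ$ of the direction $-r$. Then $|r'|^2\le|r|^2-|r|+1$, so $1\le|r'|\le|r|-1/5$. The same holds for $r''$.

Write $S_{y+r}$ as the sum over the translated triangle minus $S_{y+r'}+S_{y+r''}$. Minkowski's inequality then gives

$$
\Pi(r)\le\sqrt{\mathcal T}+\Pi(r')+\Pi(r'').
$$

So $\Pi+\Theta$ at most doubles in each step. Nearest neighbors are reached in at most $5(|r|-1)$ steps, and there $\Pi\le\Theta$. Therefore

$$
\Pi_*\le\Theta .
\tag{12}
$$

*Step 3: a charge next to a flipped spin.* We measure $F$ in the norm $\sum_{w,u}|F^0_{wu}|\kappa^{|w|+|u|}$ with $\kappa=32^2$. A commutator with $A$ multiplies this norm by at most $12\kappa$. For large $z$, Eq. (6) thus gives

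$$
F^y=P_y+z^{-1}[A,P_y]+O(z^{-2})
\tag{13}
$$

in this norm.

A hole at $v\neq y$ together with a flipped spin at $y$ has probability $\|S_y(1-n_v^a)b_v\psi\|^2$. Substitute $b_v=\gamma'_v-\sum_{x,w} F^x_{wv}a_w^\dagger S_x$. The terms with $w=v$ drop out, because $(1-n_v^a)a_v^\dagger=0$. The remaining entries of $F$ have norm $O(1/z)$, and

$$
\|S_ya_w^\dagger S_x\psi\|\le\|b_yS_x\psi\| .
$$

Now take the $\ell^2$ norm over $y$ at fixed $v-y$ and use Eq. (10). Treating doublons in the same way, we obtain $V_*\le2\sqrt{\mathcal D}+CW_*/z$. Since $V_*$ is finite, Eq. (12) gives, for large $z$,

$$
V_*\le C\big(\sqrt{\mathcal D}+\Theta/z\big),\qquad W_*\le C\big(\sqrt{\mathcal D}+\Theta\big).
\tag{14}
$$

*Step 4: the terms $X_a$ and $X_b$.* We measure $M$ by summing $|M^{x0}_{vu}|\kappa^{d}$ over $x,u,v$, where $d$ is the diameter of $\{x,0,u,v\}$. Inserting Eq. (13) in Eq. (9), the contributing entries are

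$$
M^{xy}_{vv}=\frac{\alpha}{z^2}\,\delta_{xy}A_{xv}+O(z^{-2}),
\tag{15}
$$

$$
M^{xy}_{vu}=\Big(\frac{2\alpha}{z}-1\Big)A_{xy}\delta_{vx}\delta_{uy}+O(z^{-1})\qquad(u\ne v).
\tag{16}
$$

For Eq. (15) we used $F^x_{wv}=-\delta_{wx}A_{xv}/z+O(z^{-2})$ for $v\ne x$. For Eq. (16) we used

$$
M^{xy}=\alpha P_xP_y+\frac{\alpha}{z}\big(P_x[A,P_y]+[A,P_x]^TP_y\big)-P_xAP_y+O(z^{-1}).
$$

We bound each part of $X_b$ by the Cauchy–Schwarz inequality, applied to the sum over translations. The weight $\kappa^d$ absorbs the two factors of the form $32^{|r|}$ that this produces.

- The leading term of Eq. (15) is a repulsion. It contributes at least $\alpha z^{-2}\sum_{|r|=1}\Pi(r)^2$, because $n_v^b\ge m_v$.
- The remainder of Eq. (15) contributes at least $-CW_*^2/z^2$.
- The leading term of Eq. (16) multiplies $S_x^\dagger b_y^\dagger b_xS_y$. This operator needs a hole at $x$ and leaves a hole at $y$. Its expectation is at most $\|S_xq_y\psi\|\,\|S_yq_x\psi\|$ in modulus, so the term contributes at least $-CV_*^2$.
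- The remainder of Eq. (16) multiplies operators $O=S_x^\dagger b_u^\dagger b_vS_y$ with $u\ne v$, which change $n_v^a-n_v^b$ by one. It contributes at least $-CV_*W_*/z$.

To see the last bound, note that $O=Oq_v+q_vO(1-q_v)$. Hence

$$
|\langle O\rangle|\le\|b_uS_x\psi\|\,\|S_yq_v\psi\|+\|S_xq_v\psi\|\,\|b_vS_y\psi\| .
$$

The same bounds hold for $X_a$ with $\beta$ in place of $\alpha$. Since $\alpha+\beta=z$,

$$
\langle X_a+X_b\rangle\ge\frac1z\sum_{|r|=1}\Pi(r)^2-C\Big(V_*+\frac{W_*}{z}\Big)^2 .
\tag{17}
$$

*Step 5: the sum.* We have $\langle\Gamma\rangle\ge[\min(\alpha,\beta)-6]\,\mathcal D$. Combining Eqs. (8), (11), (14) and (17),

$$
\langle H\rangle\ge\big[\min(\alpha,\beta)-6-C\big]\mathcal D+\Big(\frac1z-\frac{C}{z^2}\Big)\Theta^2 .
$$

So there are constants $C_1$ and $U_0$ such that, for $U\ge U_0$ and $\alpha,\beta\ge C_1$,

$$
\langle H\rangle\ge\mathcal D+\frac{\Theta^2}{2z}\ge0 .
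\tag{18}
$$

For large $U_0$ the choice $\mu=U/2$, that is $\alpha=\beta=z/2$, is allowed. Thus $h_s\le h_1$, which proves part (a).

Equation (18) holds in every particle-number sector. Saturation therefore takes place inside a Mott plateau whose width in $\mu$ is at least $U-2C_1$.

### B. Weak interactions

Let $U\le3$ and $h=h_1$, and write $E=z_1-9$ for the binding energy of one pair. Choose $\mu$ so that $\alpha=6$ and $\beta=3+E$. A lone doublon can then have arbitrarily small energy. We show that one $a$ particle and two $b$ particles, which form a spin polaron, can have negative energy.

Define

$$
\varepsilon(k)=6-A(k),\qquad w(k)=\varepsilon(k)+3+A(K+k),\qquad f(k)=\frac1{E+w(k)} .
$$

By Eq. (5), $U\int f=1$.

At total momentum zero, put the $b$ particles at $K+k$ and $-K-k'$. Their exchange is the map $\tau:(k,k')\mapsto(K-k',K-k)$. On functions odd under $\tau$, the Hamiltonian is

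$$
L=L_0-U(\mathcal I+\mathcal I'),\qquad L_0=\frac1{f(k)}+\frac1{f(k')}-R ,
$$

where $\mathcal I$ and $\mathcal I'$ integrate over $k$ and $k'$, and

$$
R=\varepsilon(k)+\varepsilon(k')-\varepsilon(k-k')=2\,\mathrm{Re}\sum_j(1-e^{ik_j})(1-e^{-ik_j'}) .
$$

The operators $L$ and $L_0$ commute with $\tau$. The product $\Phi=f(k)f(k')$ satisfies $L\Phi=-R\Phi$.

We take the trial state $\Psi=\frac12(1-\tau)(\Phi+\chi)$, with $\chi$ real and supported away from $\tau\chi$. The kernel $R$ is positive semidefinite, so $\langle\Phi,R\Phi\rangle\ge0$. Using also $L\le L_0$ for the term quadratic in $\chi$,

$$
2\langle\Psi,L\Psi\rangle\le\langle\tau\Phi,R\Phi\rangle-2\langle\chi,(1-\tau)R\Phi\rangle+\langle\chi,L_0\chi\rangle .
\tag{19}
$$

The first term is the cost of exchange. The other two give the gain from correlating the recoil of the $a$ particle against the two holes. With $f_0(k)=(E+9k^2/4)^{-1}$, we choose

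$$
\chi=3E\,(k\cdot k')\,f_0(k)^2f_0(k')^2\qquad\text{for }|k|,|k'|\le2\sqrt E ,
\tag{20}
$$

and $\chi=0$ elsewhere.

Appendix B shows that $U\le3$ implies $E<0.004$ and $E/U^2<0.004/9$. It also shows that

$$
\langle\tau\Phi,R\Phi\rangle\le\frac{2}{9U^2},\qquad
\langle\chi,(1-\tau)R\Phi\rangle\ge0.653\,\frac{\nu^2}{E},\qquad
\langle\chi,L_0\chi\rangle\le0.609\,\frac{\nu^2}{E},
\tag{21}
$$

where $\nu=2/(27\sqrt3\,\pi)$. Hence

$$
2E\,\langle\Psi,L\Psi\rangle\le\frac{2E}{9U^2}-0.697\,\nu^2<(0.99-1.29)\times10^{-4}<0 .
$$

By continuity in the total momentum, some finitely supported three-body state has negative energy. Add a distant doublon in a sufficiently broad wave packet. The result is a half-filled state with two flipped spins and negative energy at $h=h_1$. Thus $h_s>h_1$, which proves part (b).

### C. Critical interaction

The set on which $h_s>h_1$ is open, because both functions are continuous. It contains $(0,3]$ and does not meet $[U_0,\infty)$. Hence $3<U_*\le U_0$.

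Suppose that $h_s$ were analytic near $U_*$. It agrees with the analytic function $h_1$ to the right of $U_*$, so it would also agree with it to the left. This contradicts the definition of $U_*$ and proves part (c).

The two sides differ physically. Above $U_*$, saturation ends when the magnon gap closes. Wherever $h_s>h_1$, it ends while a single spin flip still costs the energy $2(h_s-h_1)$.

## IV. Site-Resolved Correlations near Saturation

Equation (18) also fixes the structure of the many-body ground state. Let $U\ge U_0$ and $h=h_s-\eta$, with $\eta>0$ small. Let $\psi$ be any half-filled ground state of any cluster, with $n\ge1$ down atoms. Define the normalized pair wave function

$$
\varphi(r)=\sqrt Z\,U\int\frac{dk\;e^{ik\cdot r}}{z_1-A(k)+A(k+K)},\qquad Z=\frac{dz_1}{dU}=|\varphi(0)|^2 .
$$

Then

$$
\frac1n\sum_x\big\langle n_{x\downarrow}(1-n_{x+r,\uparrow})\big\rangle=|\varphi(r)|^2+O(\sqrt\eta),
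\tag{22}
$$

$$
\frac1n\sum_x\mathrm{Re}\,\big\langle S_x^\dagger S_{x+r}\big\rangle=Z\cos(K\cdot r)+O(\sqrt\eta).
\tag{23}
$$

The errors depend on $U$ and $r$ but not on the cluster. Equation (22) at $r=0$ says that a fraction $1-Z$ of the minority atoms sit on doubly occupied sites. Equation (23) gives $120^\circ$ transverse spin correlations at every fixed distance.

To derive these, note that $\psi$ has nonpositive energy at the field $h$, so $\langle H\rangle\le2\eta n$ at the field $h_s$. Equations (18) and (14) then show that $\mathcal D$, $\Theta^2$ and $W_*^2$ are all $O(\eta n)$.

Put $N_S=\sum_x\langle m_x\rangle\le n$. The distance from $Q$ to $\pm K$ is at most $C\sqrt{\lambda(Q)}$. For any even Lipschitz function $g$, the Cauchy–Schwarz inequality therefore gives

$$
\int dQ\,g(Q)\|S_Q\psi\|^2=g(K)N_S+O(\sqrt\eta\,n).
\tag{24}
$$

Let $\hat F_r(Q)=\sum_yF^y_{0r}e^{iQ\cdot y}$, so that $|\hat F_r(K)|^2=|\varphi(r)|^2/Z$. Insert Eq. (7) in $n=\sum_x\|a_x\psi\|^2$ and normal order as in Sec. II C. This gives

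$$
n=\int dQ\sum_r|\hat F_r(Q)|^2\,\|S_Q\psi\|^2+O(\sqrt\eta\,n).
$$

By Eq. (24), $N_S=Zn+O(\sqrt\eta\,n)$. Equation (23) follows by taking $g=\cos(Q\cdot r)$.

For Eq. (22), write

$$
b_{x+r}a_x=\sum_yF^y_{x,x+r}S_y+b_{x+r}\gamma_x-\sum_{y,v}F^y_{xv}\,b_v^\dagger b_{x+r}S_y .
$$

Applied to $\psi$, the last two terms have $\ell^2$ norm $O(\sqrt{\eta n})$ in $x$. Equation (24) with $g=|\hat F_r|^2$ completes the derivation.

The minority density also vanishes continuously at $h_s$. Divide a large cluster into blocks of $\ell^2$ sites. A block with $j$ flipped spins obeys $j\le1+j(j-1)$, so Eq. (12) gives $N_S\le|\Lambda|/\ell^2+C_\ell\,\eta n$. Letting $\eta\to0$ and then $\ell\to\infty$ yields $n/|\Lambda|\to0$.

## V. Conclusion and Outlook

The half-filled triangular Hubbard model has a critical interaction on its saturation line, with $3t<U_*<\infty$. Above it, Eq. (5) is the exact saturation field. At strong coupling, Eqs. (22) and (23) give correlations that a quantum gas microscope can measure and that can serve as benchmarks for linked-cluster and Monte Carlo calculations. The hole–spin pairing discussed in Ref. [1] matters even at half filling: at weak coupling it makes the polarized state unstable before the magnon gap closes.

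The result has two limitations. First, we have not evaluated $U_0$, and the constants in Sec. III A would give a very large value.

Second, we have not shown that the system is metallic below $U_*$. If $E_3$ is the three-body binding energy, stability requires $\alpha\ge6$ and $(\alpha-6)+2(\beta-3)\ge E_3$. Should the polaron and doublon be the first instability, then $z=9+E_3/2$ at saturation. This leaves only $\alpha=6$, so the charge gap closes there. Excluding more strongly bound larger clusters would turn the singularity found here into a proven Mott transition.

## Appendix

### A. Position of the magnon minimum

Write $G(Q,z)=\int_0^\infty ds\,e^{-sz}\int dk\,e^{s[A(k)-A(k+Q)]}$. Put $k_{1,2}=u\pm v$ and $Q_{1,2}=p\pm q$, so that $A(k)=2\cos2u+4\cos u\cos v$. Integrating over $v$ turns the inner integral into

$$
\int\frac{du}{2\pi}\,e^{2s[\cos2u-\cos(2u+2p)]}\,I_0\big(4s\sqrt Y\big),
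$$

with

$$
Y=\cos^2u+\cos^2(u+p)-2\cos q\,\cos u\cos(u+p).
$$

The function $I_0(4s\sqrt Y)$ is a power series in $Y\ge0$ with positive coefficients. At fixed $p$, $G$ is therefore strictly convex in $\cos q$. At a maximum $\cos q=\pm1$, which means $Q_1\equiv Q_2\pmod{2\pi}$.

By symmetry all three $Q_j$ agree at a maximum, so $Q=0$ or $Q=\pm K$. Jensen's inequality gives $G(K,z)>1/z=G(0,z)$, which excludes $Q=0$.

### B. Estimates for the trial state

*Binding energy.* We have $w=\frac32\varepsilon-o$, where $o=\sqrt3\sum_j\sin k_j=-4\sqrt3\prod_j\sin(k_j/2)$. Since $\varepsilon=4\sum_j\sin^2(k_j/2)\le9$, the arithmetic–geometric mean inequality gives $o^2\le\varepsilon^3/36\le\varepsilon^2/4$.

Put $y=\frac32\varepsilon+E$ and average $f$ over $\pm k$:

$$
\frac1U=\int dk\Big[\frac1y+\frac{o^2}{y(y^2-o^2)}\Big]\le\frac23\int\frac{dk}{\varepsilon+x}+\frac1{108},\qquad x=\frac{2E}{3}.
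$$

Integrate at fixed $k_1+k_2=2\phi$. This gives

$$
\int\frac{dk}{\varepsilon+x}=\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{(4+4\sin^2\phi+x)^2-16\cos^2\phi}}\le\frac2\pi\int_0^{\pi/2}\frac{d\phi}{\sqrt{48\sin^2\phi+8x}} .
$$

Splitting the numerator as $\cos\phi+(1-\cos\phi)$ shows that

$$
\int_0^{\pi/2}\frac{d\phi}{\sqrt{\sin^2\phi+\delta^2}}\le\operatorname{arsinh}\frac1\delta+\ln2\le\frac12\ln\Big(16+\frac{16}{\delta^{2}}\Big).
$$

With $\rho=1/(6\sqrt3\,\pi)$ we obtain

$$
\frac1U\le\rho\ln\Big(16+\frac{144}E\Big)+\frac1{108}.
$$

The right side decreases with $E$ and is below $0.331$ at $E=0.004$. So $U\le3$ implies $E<0.004$. Its square times $E$ increases with $E$, which gives $E/U^2<0.004/9$.

*Exchange cost.* Put $p=K+k$ and $g(p)=f(p-K)f(-p-K)$. This function is even and threefold symmetric. Let $s_0=\int g$ and $s_1=\int g\cos p_1$. Then

$$
\langle\tau\Phi,R\Phi\rangle=6\,\big|s_0-e^{-2\pi i/3}s_1\big|^2=6\,(s_0^2+s_0s_1+s_1^2).
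$$

The identity $1/f(p-K)+1/f(-p-K)=2E+18+3A(p)$, together with $A\ge-3$, gives

$$
(9+E)s_0+9s_1=\frac1U,\qquad0\le s_0\le\frac{2}{(9+2E)U}.
$$

On this segment the convex form $s_0^2+s_0s_1+s_1^2$ is largest at an endpoint. Its endpoint values are $1/(81U^2)$ and $3/[(9+2E)U]^2$. Both are at most $1/(27U^2)$, which proves the first bound in Eq. (21).

*Recoil gain.* On the support of $\chi$ we have $k^2,k'^2\le0.016$. Taylor's theorem and $|o|\le\varepsilon^{3/2}/6$ give

$$
|f/f_0-1|\le0.02,\qquad 1/f\le1.02/f_0,\qquad|R-3k\cdot k'|\le0.028\,|k||k'| .
$$

Consequently

$$
\big|R\Phi-3(k\cdot k')f_0(k)f_0(k')\big|\le0.16\,|k||k'|f_0(k)f_0(k'),
$$

$$
L_0\le1.03\Big[\frac1{f_0(k)}+\frac1{f_0(k')}\Big]-3k\cdot k' .
$$

Moreover $|R|\le18$ everywhere, and $w(K-k)\ge\varepsilon(K-k)\ge8.97$ on the support. Hence $|\tau(R\Phi)|\le0.23$ there.

For radial functions, $dk=\rho\,d(9k^2/4)$. With $\nu=4\rho/9$, the integrals over $|k|\le2\sqrt E$ are

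$$
J_0=\int f_0=\rho\ln10,\qquad J_3=\int k^2f_0^3=\frac{0.405\,\nu}{E},\qquad J_4=\int k^2f_0^4=\frac{0.162\,\nu}{E^2}.
$$

Angular averaging replaces $(k\cdot k')^2$ by $k^2k'^2/2$ and removes $(k\cdot k')^3$. Using also $(\int|k|f_0^2)^2\le J_0J_3$, we find

$$
\langle\chi,(1-\tau)R\Phi\rangle\ge3E\big(1.34\,J_3^2-0.23\,J_0J_3\big)\ge0.653\,\frac{\nu^2}E ,
$$

$$
\langle\chi,L_0\chi\rangle\le1.03\cdot9E^2J_3J_4\le0.609\,\frac{\nu^2}E .
$$

These are the remaining two bounds in Eq. (21).
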